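\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RE}{\mathbb R}
\newcommand{\F}{\mathfrak F}
\newcommand{\KK}{\mathfrak K}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\B}{\mathscr B}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\title[The Nelson model at large total momentum]{The Nelson model at large total momentum: spectral reduction and ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

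\begin{document}

\begin{abstract}
We study the three-dimensional translation invariant Nelson model at large total momentum $P$, at arbitrary coupling, with or without ultraviolet cutoff. For massive bosons we prove that the mass shell ends: if $|P|$ is large, the fiber Hamiltonian has neither discrete spectrum nor a ground state. A triangular factorization reduces the problem to an operator describing a dressed particle and one fast boson, which is controlled by a Birman--Schwinger bound valid at threshold. For massless bosons the mass shell does not end. If the form factor has the physical infrared behavior, the group velocity stays below the speed of the bosons at all momenta, and ground states exist, in a non-Fock representation, for all $|P|$ outside a set of Hausdorff dimension zero. For every other nonzero form factor they exist at arbitrarily large momenta.
\end{abstract}

\maketitle
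\tableofcontents

\section{Introduction}

A particle that emits and absorbs bosons in empty space exchanges momentum with the field, while the total momentum $P\in\RE^3$ is conserved. Once $P$ is fixed, a state of the system is a vector of the bosonic Fock space
\[
 \F=\bigoplus_{n=0}^\infty L^2_b(\RE^{3n}).
\]
We ask whether the particle can form a stable dressed state when $|P|$ is large, and we answer this question for the model of Nelson \cite{Nelson}. The dispersion relation and the form factor are
\[
 \omega(k)=\sqrt{|k|^2+m^2},\qquad v(k)=\frac{\chi(k)}{\sqrt{\omega(k)}},\qquad m\geq0 .
\]
Throughout, $\chi$ is real, radial, bounded and not almost everywhere zero. It contains the coupling constant. No smallness and no decay are required, and a constant $\chi$ gives the model without cutoffs. With $v_\Lambda=v\one_{|k|\leq\Lambda}$ and $P_f=\dG(k)$, put
\begin{equation}\label{eq:HL}
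 H_\Lambda(P)=\tfrac12(P-P_f)^2+\dG(\omega)-a(v_\Lambda)-a^*(v_\Lambda)
 +\int\frac{v_\Lambda^2\,dk}{\omega+|k|^2/2}.
\end{equation}
The Hamiltonian $H(P)$ is the resolvent limit of $H_\Lambda(P)$ as $\Lambda\to\infty$; see \cite{Nelson,Cannon} and Section~\ref{s:model}. The energy--momentum relation and the one-boson threshold are the radial functions
\[
 E(P)=\inf\sigma(H(P)),\qquad \Sigma(P)=\inf_{q\in\RE^3}\{E(q)+\omega(P-q)\}.
\]

Let us begin with $m>0$. The essential spectrum of $H(P)$ is then $[\Sigma(P),+\infty)$, and the mass shell extends up to the critical momentum
\[
 P_c(m)=\sup\{|P|:E(P)\text{ is an eigenvalue of }H(P)\}.
\]
Without interaction $P_c(m)$ is finite, because a fast particle lowers its energy by handing most of its momentum to a boson. With interaction, that boson might remain bound to the particle. Theorem~\ref{thm:massive} excludes this for large $|P|$, at every coupling.

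When $m=0$, the function $E$ is $1$-Lipschitz, and emission of soft bosons costs energy as long as $|\nabla E(P)|<1$. Without interaction this fails for all $|P|\geq1$. Theorem~\ref{thm:velocity} shows that it never fails if
\begin{equation}\label{eq:IR}
 |\chi(k)|\geq g>0\qquad\text{for }|k|\leq k_0,\quad 0<k_0\leq1,
\end{equation}
however small $g$ is. For the usual form factors of this type there is no ground state in Fock space \cite{Fr73,DH}. One considers instead the Hamiltonian $\widehat H(P)$ obtained by the substitution
\[
 a_k\longmapsto a_k+\frac{v(k)}{|k|-k\cdot\nabla E(P)}
\]
for small $k$; see Definition~\ref{def:dressed}. If $v/\omega$ is square integrable at the origin, $\widehat H(P)$ is unitarily equivalent to $H(P)$.

The following theorem gathers the conclusions.

\begin{theorem}[Extent of the mass shell]\label{thm:main}
\leavevmode
\begin{itemize}
\item Let $m>0$. Then $P_c(m)<\infty$. For all sufficiently large $|P|$,
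\[
 \sigma(H(P))=\sigma_\ess(H(P))=[\Sigma(P),+\infty),
\]
and $E(P)=\kappa+\sqrt{|P|^2+m^2}+O(|P|^{-2})$ for some $\kappa\in\RE$. For fixed $\chi$, one has $P_c(m)\to\infty$ as $m\searrow0$.
\item Let $m=0$. There is a set $\mathcal N\subset[0,+\infty)$ of Hausdorff dimension zero such that $\nabla E(P)$ exists for $|P|\notin\mathcal N$, and the following assertions hold.
\begin{enumerate}
\item[(i)] Under \eqref{eq:IR}, for every $P$ with $|P|\notin\mathcal N$,
\begin{equation}\label{eq:velocity}
 |\nabla E(P)|\leq1-k_0\exp\Bigl(-\frac{|P|+C}{\pi g^2}\Bigr),
\end{equation}
with $C$ depending only on $\chi$, and $\widehat H(P)$ has a ground state of energy $E(P)$.
\item[(ii)] For every $\chi$, the complement of any ball contains a set of positive measure on which $|\nabla E(P)|<1$ and $\widehat H(P)$ has a ground state of energy $E(P)$.
\end{enumerate}
\end{itemize}
\end{theorem}

\begin{proof}
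The statements for fixed $m>0$ are Theorem~\ref{thm:massive}. Item (i) combines Theorems~\ref{thm:velocity} and~\ref{thm:existence}, and item (ii) combines Proposition~\ref{prop:unbounded} with Theorem~\ref{thm:existence}. The divergence of $P_c(m)$ follows from Proposition~\ref{prop:unbounded} and the last assertion of Theorem~\ref{thm:existence}.
\end{proof}

The method for $m>0$ comes from the work of Cacciapuoti, Muscolino, Noja and Posilicano on the Lee model \cite{CMNP}. They eliminate one component of the state by a triangular factorization. What remains is a multiplication operator plus a boson exchange term, and a weighted bound on the exchange term, valid up to the threshold, rules out bound states. Their two components are supplied by a conserved excitation number, which the Nelson model does not have. We construct them from the spectral subspaces of the interacting operators $H(q)$: the component that we keep consists of a dressed particle of momentum $q$ and a boson of momentum $P-q$. The main work is to prove that the other component has a gap of order $1/|P|$. The case $m=0$ rests on the pull-through formula and does not need the factorization.

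Let us compare with earlier results. The study of the fiber Hamiltonians goes back to Cannon and Fr\"ohlich \cite{Cannon,Fr73,Fr74}. The large momentum problem was formulated by Spohn \cite{Spohn}, who proved for polaron models that the ground state persists at all momenta in dimensions one and two. M\o ller \cite{Moller} treated the massive Nelson model with a cutoff. He showed, under a positivity assumption on the form factor, that in dimensions three and four there is no ground state where $E(P)=\Sigma(P)$. That the mass shell does reach the threshold in dimension three was known for regularized models at weak coupling \cite{Minlos,AMZ}. Polzer \cite{Polzer} gave a probabilistic criterion for the absence of ground states at large momentum, and Schmidt \cite{Schmidt} recently proved their absence for the Fr\"ohlich polaron at every coupling. In that model $\omega$ is constant, so the one-boson and two-boson thresholds are a fixed distance apart. Here their distance tends to zero as $|P|\to\infty$. To our knowledge, the finiteness of $P_c(m)$ at arbitrary coupling was open for the Nelson model.

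For $m=0$, dressed one-particle states were constructed for small $|P|$ in \cite{Fr73} and, at weak coupling, in \cite{Pizzo,BDP}. Hasler, Hinrichs and Siebert \cite{HHS} obtained them at arbitrary coupling, with a cutoff, for almost every $P$ in the ball $|P|<1$. Our existence proof follows their strategy of massive approximation, convexity and compactness; what is new is the range of momenta and the size of the exceptional set. For $|P|>1$, De Roeck, Fr\"ohlich and Pizzo \cite{DFP} showed at weak coupling that no regular mass shell survives near the embedded parabola $|P|^2/2$. This leaves room for a shell at the bottom of the spectrum, which is where ours lies. A velocity that stays below the speed of the bosons was predicted by a variational calculation for the piezoelectric polaron \cite{WGT}. Theorem~\ref{thm:velocity} proves it for the exact energy.

Some questions are not settled here. We do not know whether, for $m>0$, the momenta that admit a ground state form a ball, nor how fast $P_c(m)$ diverges. For $m=0$ we do not know whether $\mathcal N$ can be taken empty.

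Section~\ref{s:prelude} contains the abstract reduction, and Section~\ref{s:model} defines the Hamiltonians. Massive and massless bosons are treated in Sections~\ref{s:massive} and~\ref{s:massless}. The estimates needed to remove the cutoff are proved in Appendix~\ref{app}.

\section{Notation and conventions}
\begin{itemize}
\item Inner products are linear in the second argument, and $\B(X,Y)$ is the space of bounded operators from $X$ to $Y$.
\item $L[\psi]$ is the quadratic form of a semibounded self-adjoint operator $L$, and $\one(L\leq t)$ is a spectral projection. Operator inequalities are meant in the sense of forms.
\item $N=\dG(1)$ and $(a_k\psi)^{(n)}=\sqrt{n+1}\,\psi^{(n+1)}(k,\cdot)$. Thus $\dG(\nu)[\psi]=\int\nu(k)\|a_k\psi\|^2dk$ for $\nu\geq0$.
\item For real $b$, $a(b)=\int b(k)a_k\,dk$. We use
\[
 \|a(b)\psi\|^2\leq\|b/\sqrt\nu\|^2\,\dG(\nu)[\psi],\qquad
 \|a^*(b)\psi\|^2=\|a(b)\psi\|^2+\|b\|^2\|\psi\|^2 .
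\]
For vector-valued $b$ a sum over components is understood.
\item For real $f\in L^2(\RE^3)$, $W(f)=e^{a^*(f)-a(f)}$, so that $W(f)^*a_kW(f)=a_k+f(k)$.
\item A radial function is identified with its profile, as in $E(r)$, and $e_3=(0,0,1)$.
\item $c$ and $C$ are positive constants that may vary between formulas. In Section~\ref{s:massive} they depend on $m$ and $\chi$, but not on the momenta.
\end{itemize}

\section{Prelude: an abstract reduction}\label{s:prelude}

Let $L$ be self-adjoint and bounded from below in a Hilbert space $\F$. Let $\KK$ be a second Hilbert space, let $M^d$ be bounded and self-adjoint in $\KK$, and let $A\in\B(\F,\KK)$ and $Y\in\B(\KK,\F)$. We assume that
\begin{itemize}
\item[(H1)] $AL\psi=M^dA\psi-Y^*\psi$ for all $\psi$ in a core of $L$;
\item[(H2)] $AA^*$ has a bounded inverse;
\item[(H3)] there is $\gamma>0$ such that $L[\eta]\geq\gamma\|\eta\|^2$ for all $\eta\in\ker(A)$ in the form domain of $L$.
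\end{itemize}
Taking adjoints in (H1) gives $\ran(A^*)\subset\dom(L)$ and
\begin{equation}\label{eq:intertwine}
 LA^*=A^*M^d-Y .
\end{equation}
Hence the orthogonal projection $\Theta=1-A^*(AA^*)^{-1}A$ onto $\ker(A)$ preserves the form domain. The restriction of the form to $\ker(A)$ is therefore densely defined and closed, and it defines an operator $L_0\geq\gamma$. Put
\[
 G=L_0^{-1}\Theta Y,\qquad M^{od}=(1-AA^*)M^d+AY+Y^*G .
\]
The next statement is the version of the factorization of \cite{CMNP} that we need.

\begin{theorem}\label{thm:factor}
The map $\mathcal T(\eta\oplus F)=\eta+GF+A^*F$ is a bounded isomorphism of $\ker(A)\oplus\KK$ onto $\F$. The vector $\mathcal T(\eta\oplus F)$ is in the form domain of $L$ if and only if $\eta$ is, and then
\begin{equation}\label{eq:factor}
 L[\mathcal T(\eta\oplus F)]=L_0[\eta]+\langle F,(M^d-M^{od})F\rangle .
\end{equation}
\end{theorem}

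\begin{proof}
By (H2), $\F=\ker(A)\oplus\ran(A^*)$ and $A^*$ is an isomorphism onto its range. In this decomposition $\mathcal T$ is triangular with invertible diagonal. Both $GF$ and $A^*F$ lie in the form domain. With $\eta'=\eta+GF\in\ker(A)$, formula \eqref{eq:intertwine} gives
\[
 L[\eta'+A^*F]=L_0[\eta']-2\re\langle\eta',YF\rangle+\langle F,(AA^*M^d-AY)F\rangle .
\]
The first two terms on the right add up to $L_0[\eta]-\langle YF,GF\rangle$.
\end{proof}

\begin{corollary}\label{cor:BS}
If $M^d$ is nonnegative and injective, and $M^{od}\leq\frac12M^d$, then $L\geq0$ and $\ker(L)=\{0\}$.
\end{corollary}

\begin{proof}
The right-hand side of \eqref{eq:factor} is at least $\gamma\|\eta\|^2+\frac12\langle F,M^dF\rangle$.
\end{proof}

The hypothesis on $M^{od}$ is an upper bound for the Birman--Schwinger operator $(M^d)^{-1/2}M^{od}(M^d)^{-1/2}$.

\section{The renormalized Nelson model}\label{s:model}

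\subsection{Dressed Hamiltonians}
We treat the ultraviolet dressing of \cite{Nelson} and the infrared dressing of \cite{Fr73} together. For $K\geq2$, $0\leq\delta\leq1$ and $u\in\RE^3$ with $|u|<1$, let
\begin{equation}\label{eq:f}
 f=\frac{v\,\one_{|k|<\delta}}{\omega-k\cdot u}+\frac{v\,\one_{|k|>K}}{\omega+|k|^2/2},
\end{equation}
\[
 b=kf,\qquad w=(\omega+|k|^2/2)f-v,\qquad p=P-\int kf^2dk-P_f .
\]
The function $w$ vanishes for $|k|>K$, and $p=P-P_f$ if $\delta=0$. On $\QQ=\dom(|P_f|)\cap\dom(\dG(\omega)^{1/2})$ define the form
\[
 \tH(P)=\tfrac12p^2+\dG(\omega)+V,
\]
where, with $b_{<s}=b\one_{|\cdot|<s}$,
\begin{equation}\label{eq:V}
\begin{aligned}
 V[\psi]={}&-2\re\langle p\psi,a(b)\psi\rangle+\|a(b)\psi\|^2\\
 &+2\re\int b(k)\cdot\langle a^*(b_{<|k|})\psi,a_k\psi\rangle\,dk\\
 &+2\re\langle\psi,a(w)\psi\rangle+\|\psi\|^2\int\frac{w^2\,dk}{\omega+|k|^2/2}.
\end{aligned}
\end{equation}
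A subscript $\Lambda\in[K,\infty]$ means that $\chi$ is replaced by $\chi\one_{|k|\leq\Lambda}$. If $\Lambda<\infty$ and $f\in L^2$, the second line of \eqref{eq:V} is the form of $\frac12(a(b)^2+a^*(b)^2)$. Substituting $a_k+f_\Lambda(k)$ for $a_k$ in \eqref{eq:HL}, and using $a_kp=(p-k)a_k$, one finds
\begin{equation}\label{eq:conj}
 W(f_\Lambda)^*H_\Lambda(P)W(f_\Lambda)=\tH_\Lambda(P).
\end{equation}

\begin{lemma}\label{lem:form}
Let $T=1+\frac12p^2+\dG(\nu)$, in one of the two cases
\begin{itemize}
\item[(a)] $\nu(k)=|k|$, $m\geq0$ and $|u|\leq u_0<1$;
\item[(b)] $\nu(k)=\omega(k)-k_3$, $m>0$ and $\delta=0$.
\end{itemize}
If $K$ is large and $\delta$ is small, then for $K\leq\Lambda\leq\infty$
\begin{equation}\label{eq:form}
 |V_\Lambda[\psi]|\leq\tfrac12T[\psi]+C\|\psi\|^2,\qquad
 |V_\Lambda[\psi]-V[\psi]|\leq\epsilon_\Lambda T[\psi],
\end{equation}
where $\epsilon_\Lambda\to0$ as $\Lambda\to\infty$. All constants are independent of $P$, and in case (a) also of $m$ and $u$.

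In case (a), let $\tH_n(P_n)$ correspond to parameters $m_n\searrow0$, $u_n\to u$, $P_n\to P$, and let $\tH(P)$ and $T$ correspond to their limits. Then, uniformly in $\psi$,
\begin{equation}\label{eq:mlimit}
 \tH_n(P_n)[\psi]=\tH(P)[\psi]+\dG(\omega_n-|k|)[\psi]+o(1)\,T[\psi].
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app}. By case (a), $\tH(P)$ is a closed semibounded form, and $\tH_\Lambda(P)\to\tH(P)$ in the norm resolvent sense. If $f\in L^2$, then $W(f_\Lambda)\to W(f)$ strongly. By \eqref{eq:conj}, the strong resolvent limit $H(P)$ exists and
\begin{equation}\label{eq:H}
 H(P)=W(f)\tH(P)W(f)^*\qquad\text{whenever }f\in L^2 .
\end{equation}
This applies if $\delta=0$ or $m>0$.

\begin{definition}\label{def:dressed}
Let $m=0$, and suppose that $u=\nabla E(P)$ exists and $|u|<1$. Then $\widehat H(P)$ is the operator $\tH(P)$ for this $u$, with $K$ and $\delta>0$ chosen as in Lemma~\ref{lem:form}(a).
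\end{definition}

Our results hold for every such choice. Unless otherwise stated we take $\delta=0$ and write $U=W(f)$, which does not depend on $P$.

\subsection{Basic spectral properties}
Since $\sqrt\omega f\in L^2$, Lemma~\ref{lem:form}(a) gives
\begin{equation}\label{eq:apriori}
 T\leq2\tH(P)+C,\qquad \dG(\omega)\leq C(H(P)+C).
\end{equation}
In particular $E$ is bounded from below, uniformly in $m$. The form domain $U\QQ$ of $H(P)$ is independent of $P$, and for its unit vectors
\begin{equation}\label{eq:quadratic}
 H(P-k)[\psi]=H(P)[\psi]-k\cdot u(\psi)+\tfrac12|k|^2 .
\end{equation}
Here $u(\psi)$ is the expectation of $p-a(b)-a^*(b)$ in $U^*\psi$, so $|u(\psi)|\leq CT[U^*\psi]$. It follows that $E(P)-|P|^2/2$ is concave, being an infimum of affine functions. Pointwise convergence of such functions is therefore locally uniform.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
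\item[(i)] If $m>0$, then $\sigma_\ess(H(P))=[\Sigma(P),+\infty)$.
\item[(ii)] In the situation of \eqref{eq:mlimit}, the massive energies $E_n(P_n)$ converge to $\inf\sigma(\tH(P))=E(P)$. Every norm limit of normalized ground states of $\tH_n(P_n)$ is a ground state of $\tH(P)$.
\item[(iii)] If $m=0$, then $E$ is $1$-Lipschitz.
\item[(iv)] Let $\psi\in\ran\one(H(P)\leq t)$ for some $t$. For almost every $k$, one has $a_k\psi\in\dom(H(P-k))$ and
\begin{equation}\label{eq:pull}
 (H(P-k)+\omega(k))a_k\psi=a_kH(P)\psi+v(k)\psi .
\end{equation}
\end{enumerate}
\end{lemma}

These facts are standard when there is a cutoff. The passage to the limit is also carried out in Appendix~\ref{app}.

\section{Massive bosons}\label{s:massive}

In this section $m>0$ is fixed and $\nu(k)=\omega(k)-k_3$. The aim is the following result.

\begin{theorem}\label{thm:massive}
For all sufficiently large $|P|$, one has $E(P)=\Sigma(P)$, and this number is not an eigenvalue of $H(P)$. Moreover, $\kappa=\inf_{r\geq0}(E(r)-r)$ is finite and $E(P)=\kappa+\omega(P)+O(|P|^{-2})$.
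\end{theorem}

The proof is given in Subsection~\ref{ss:proof}. By rotation invariance we take $P=re_3$, and $o(1)$ refers to $r\to\infty$. We shall use
\begin{equation}\label{eq:nu}
 \nu(k)\geq\frac{m^2}{2\omega(k)},\qquad
 \int_{\mathbb S^2}\frac{d\vartheta}{\nu(s\vartheta)^2}=\frac{4\pi}{m^2}\quad\text{for every }s\geq0 .
\end{equation}

\subsection{Subtraction of the momentum}
Let $T_q=1+\frac12p^2+\dG(\nu)$ with $p=q-P_f$. By Lemma~\ref{lem:form}(b),
\[
 \tH(q)-q_3=T_q-1-p_3+V\geq\tfrac14T_q-C .
\]
Thus $\kappa$ is finite. Set
\[
 h(q)=H(q)-q_3-\kappa,\qquad D(s)=E(s)-s-\kappa\geq0 .
\]
Then $\inf D=0$ and
\begin{equation}\label{eq:h}
 \inf\sigma(h(q))=D(|q|)+|q|-q_3\geq0,\qquad T_q\leq C\,U^*(h(q)+1)U .
\end{equation}
The first lemma says that low energy states in distant fibers are nearly orthogonal.

\begin{lemma}\label{lem:overlap}
Let $R(q)=(h(q)+1)^{-1}$ and
\[
 \varrho(s)=\sup\{\|R(q-k)R(q)\|:q\in\RE^3,\ |k|=s\}\leq1 .
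\]
Then $\|R(q-k)^{1/2}R(q)^{1/2}\|\leq C/|k|$, and $s\varrho(s)\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
The operators $T_q$ and $T_{q-k}$ are multiplication operators. One of $|p|$ and $|p-k|$ is at least $|k|/2$, so
\begin{equation}\label{eq:TT}
 T_{q-k}T_q\geq|k|^2/8 .
\end{equation}
Together with \eqref{eq:h}, this proves the first assertion.

Let $R_\Lambda(q)=(H_\Lambda(q)-q_3-\kappa+1)^{-1}$, and let a tilde indicate the corresponding resolvents of $\tH$ and $\tH_\Lambda$. By \eqref{eq:form}, \eqref{eq:h} and the resolvent identity, for large $\Lambda$ these exist and
\[
 \|T_q^{1/2}\widetilde R_\Lambda(q)T_q^{1/2}\|\leq C,\qquad
 \|T_q^{1/2}(\widetilde R(q)-\widetilde R_\Lambda(q))T_q^{1/2}\|\leq C\epsilon_\Lambda .
\]
The dressing transformations do not depend on the fiber. Hence \eqref{eq:TT} yields
\[
 \|R(q-k)R(q)\|\leq\|R_\Lambda(q-k)R_\Lambda(q)\|+C\epsilon_\Lambda/|k| .
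\]
Up to a constant, $H_\Lambda(q)-q_3$ equals $T_q-p_3-a(v_\Lambda)-a^*(v_\Lambda)$. The last three terms are $T_q^{1/2}$-bounded, uniformly in $q$. Therefore $\|T_qR_\Lambda(q)\|\leq C_\Lambda$, and \eqref{eq:TT} bounds the first term on the right by $C_\Lambda|k|^{-2}$. Thus $\limsup_{s\to\infty}s\varrho(s)\leq C\epsilon_\Lambda$ for every large $\Lambda$.
\end{proof}

The second lemma bounds the amplitude of those bosons whose emission is forbidden by energy conservation. From now on
\[
 \lambda=\tfrac{51}{50}.
\]

\begin{lemma}\label{lem:virtual}
Let $q\in\RE^3$, $z\leq E(q)$ and $\varepsilon>0$. Put
\begin{gather*}
 Q=\one(H(q)-z\leq\varepsilon),\qquad X_k=H(q-k)+\omega(k)-z,\\
 \Pi_k=\one(X_k\leq\lambda\varepsilon),\qquad\Pi_k^\perp=1-\Pi_k .
\end{gather*}
For $\psi\in\ran(Q)$ and almost every $k$,
\[
 \|\Pi_k^\perp a_k\psi\|\leq51\,|v(k)|\,\|X_k^{-1}\Pi_k^\perp Q\|\,\|\psi\| .
\]
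\end{lemma}

\begin{proof}
Let $S=(H(q)-z)Q$, so that $\|S\|\leq\varepsilon$. Iterating \eqref{eq:pull} gives
\[
 \Pi_k^\perp a_k\psi=v(k)\sum_{j=0}^{n-1}X_k^{-j-1}\Pi_k^\perp S^j\psi+X_k^{-n}\Pi_k^\perp a_kS^n\psi .
\]
The norm of the last term in $L^2(dk;\F)$ is at most $\lambda^{-n}\|N^{1/2}Q\|\|\psi\|$, which tends to zero by \eqref{eq:apriori}. The $j$-th term of the sum has norm at most $\lambda^{-j}\|X_k^{-1}\Pi_k^\perp Q\|\|\psi\|$, and $\sum_j\lambda^{-j}=51$.
\end{proof}

\subsection{Low energy states contain a fast boson}
We do not yet know that the infimum of $D$ is attained. We therefore measure energies from
\[
 d_r=\min_{0\leq s\leq r}D(s),
\]
which tends to zero as $r\to\infty$.

\begin{lemma}\label{lem:real}
In Lemma~\ref{lem:virtual} take $q=P=re_3$, $z=r+\kappa+d_r$ and $0<\varepsilon\leq1$. For large $r$,
\begin{equation}\label{eq:X}
 X_k\geq\tfrac12\nu(k)\quad\text{for all }k,\qquad X_k\geq\tfrac12|k|\quad\text{for }|k|\geq2r .
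\end{equation}
Moreover, uniformly in $\varepsilon$ and in the unit vector $\psi\in\ran(Q)$,
\begin{equation}\label{eq:real}
 \int\|\Pi_ka_k\psi\|^2dk\geq1-o(1).
\end{equation}
\end{lemma}

\begin{proof}
Take $r\geq1$ so large that $d_r\leq\min\{1,m/2\}$. One has $X_k=h(P-k)+\nu(k)-d_r$. If $|P-k|\leq r$, then $h(P-k)\geq d_r$, and so $X_k\geq\nu(k)$. If $|P-k|\geq r$, which is the case for $|k|\geq2r$, then \eqref{eq:h} gives
\[
 h(P-k)+\nu(k)\geq|P-k|-r+\omega(k)\geq\omega(k)\geq2d_r .
\]
In this case $X_k\geq\frac12(h(P-k)+\nu(k))$. This proves \eqref{eq:X}.

Now $h(P-k)+1\leq X_k+2$, the two sides commute, and $\|(h(P)+1)Q\|\leq3$. By \eqref{eq:X} and Lemma~\ref{lem:overlap},
\[
 \|X_k^{-1}Q\|\leq
 \begin{cases}
 3\bigl(1+4/\nu(k)\bigr)\varrho(|k|),&k\in\RE^3,\\
 C|k|^{-3/2},&|k|\geq2r .
 \end{cases}
\]
Let $\zeta(k)=\min\{1,2|k|/r\}$. Since $|k|v(k)^2$ is bounded, Lemma~\ref{lem:virtual} and \eqref{eq:nu} imply
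\begin{equation}\label{eq:virtual}
 \int\zeta\,\|\Pi_k^\perp a_k\psi\|^2dk
 \leq\frac Cr\int_0^{2r}s^2\varrho(s)^2ds+C\int_{2r}^\infty\frac{ds}{s^2}=o(1).
\end{equation}

On the other hand, the bosons must carry most of the momentum. By \eqref{eq:h}, $\|pU^*\psi\|\leq C$. Where $|p|\leq r/2$ one has $|P_f|\geq r/2$, and hence $\dG(\zeta)\geq1$. Consequently
\[
 \int\zeta\,\|(a_k-f(k))\psi\|^2dk=\dG(\zeta)[U^*\psi]\geq1-Cr^{-2}.
\]
Finally $\int\zeta f^2dk=o(1)$, because $f\in L^2$. The triangle inequality in $L^2(\zeta\,dk;\F)$, \eqref{eq:virtual} and $\zeta\leq1$ give \eqref{eq:real}.
\end{proof}

\begin{corollary}\label{cor:D}
There is $r_0>0$ such that $D$ has a zero in $[0,r_0]$ and
\begin{equation}\label{eq:D}
 D(r)\geq\frac{m^2}{20\,r}\qquad\text{for }r\geq r_0 .
\end{equation}
\end{corollary}

\begin{proof}
Take $\varepsilon=m^2/(20r)$. For large $r$, \eqref{eq:nu} and \eqref{eq:X} give $X_k\geq m^2/(9r)>\lambda\varepsilon$ for every $k$. Hence all $\Pi_k$ vanish, and \eqref{eq:real} forces $Q=0$. This means that $D(r)\geq d_r+m^2/(20r)$ for all $r\geq r_0$, with a suitable $r_0$. A point $s$ that minimizes $D$ on $[0,r]$ satisfies $D(s)=d_s$, so $s<r_0$. Thus $d_r$ is constant for $r\geq r_0$, and therefore zero.
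\end{proof}

\subsection{The threshold}
Let $\mu(x)=\sqrt{x^2+m^2}-x$, a decreasing function on $\RE$. For $r>0$ one has $\mu(r)\leq m^2/(2r)$, and $r\mu(r)\to m^2/2$. With $s=|q|$,
\begin{equation}\label{eq:channel}
\begin{aligned}
 E(q)+\omega(P-q)-r-\kappa&=D(s)+\omega(P-q)-(r-s)\\
 &\geq D(s)+\mu(r-s)\geq D(s)+\mu(r).
\end{aligned}
\end{equation}
The first inequality is an equality for $q=se_3$. Choosing for $s$ a zero of $D$, we obtain
\begin{equation}\label{eq:Sigma}
 \mu(r)\leq\Sigma(P)-r-\kappa\leq\mu(r-r_0)=\mu(r)+O(r^{-2}).
\end{equation}
The lower bound holds for every $r\geq0$. Define
\begin{gather*}
 \Delta_r(q)=E(q)+\omega(P-q)-\Sigma(P)\geq0,\\
 B_r=\{q:E(q)+\omega(P-q)-r-\kappa\leq\lambda^2\mu(r)\}.
\end{gather*}
The minimum of $\Delta_r$ may be degenerate in the radial direction. The next lemma shows that this does no harm in dimension three.

\begin{lemma}\label{lem:I}
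For large $r$, the set $B_r$ is contained in the ball $|q|\leq r_0$, and
\[
 I_r:=\int_{B_r}\frac{dq}{\Delta_r(q)}=o(1).
\]
\end{lemma}

\begin{proof}
Let $q\in B_r$ and $s=|q|$. For large $r$, \eqref{eq:channel} gives $s\leq r$, since otherwise $\mu(r-s)\geq m$. It also gives
\[
 D(s)\leq(\lambda^2-1)\mu(r)<\frac{m^2}{20\,r}.
\]
By \eqref{eq:D}, $s$ belongs to $S_r=\{s\in[0,r_0]:D(s)\leq\mu(r)\}$. These compact sets decrease to the zero set $Z$ of $D$.

Let $s_*\in Z$. The lower bound in \eqref{eq:Sigma} shows that $E(s_*)<\Sigma(s_*)$. So $E(s_*)$ is an isolated eigenvalue of finite multiplicity. The operators $H(se_3)$ form an analytic family of type (B) by \eqref{eq:quadratic}. Hence, near $s_*$, $D$ is the minimum of finitely many real analytic functions $D_j$ that vanish at $s_*$; see \cite[Chapter VII]{Kato}. The point $s_*$ is an accumulation point of $Z$ exactly when some $D_j$ vanishes identically, and then $D=0$ near $s_*$. The accumulation points of $Z$ thus form an open, closed and bounded subset of $[0,+\infty)$, which must be empty. Therefore $Z$ is finite, and each $D_j$ has a nonzero derivative of some order $n_j\geq1$ at $s_*$.

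Consider the nonnegative function
\[
 \varphi_r(s)=\Delta_r(se_3)=D(s)+\mu(r-s)-(\Sigma(P)-r-\kappa).
\]
All derivatives of $s\mapsto\mu(r-s)$ tend to zero locally uniformly as $r\to\infty$. In a fixed neighborhood of $s_*$ and for large $r$, the function $\varphi_r$ is thus a minimum of functions whose $n_j$-th derivatives are bounded away from zero. We recall the sublevel set estimate \cite{CCW}: if $|\varphi^{(n)}|\geq c$ on an interval, then the part of it where $|\varphi|\leq y$ has measure at most $C_n(y/c)^{1/n}$. It follows that $\log(1+r_0/\varphi_r)$ is bounded in $L^2(S_r)$, uniformly for large $r$.

If $\theta$ is the angle between $q$ and $e_3$, then for $s\leq r_0$ and large $r$
\[
 \Delta_r(q)-\varphi_r(s)=\frac{2rs(1-\cos\theta)}{\omega(P-q)+\omega(P-se_3)}\geq\frac s2(1-\cos\theta).
\]
Integrating over the angles and using the Cauchy--Schwarz inequality, we find
\[
 I_r\leq4\pi\int_{S_r}s\log\Bigl(1+\frac s{\varphi_r(s)}\Bigr)ds\leq C|S_r|^{1/2}.
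\]
This tends to zero because $Z$ is finite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:massive}}\label{ss:proof}
Let $r$ be large, so that $d_r=0$. Take $Q$ and $\Pi_k$ from Lemma~\ref{lem:real} with $\varepsilon=\lambda\mu(r)$. Then $\Pi_{P-q}$ is a spectral projection of $H(q)$, and it vanishes for $q\notin B_r$. We apply Section~\ref{s:prelude} to
\[
 L=H(P)-\Sigma(P),\qquad\KK=\int^\oplus_{B_r}\ran(\Pi_{P-q})\,dq,
\]
with
\begin{gather*}
 (A\psi)(q)=\Pi_{P-q}a_{P-q}\psi,\qquad YF=\int_{B_r}v(P-q)F(q)\,dq,\\
 (M^dF)(q)=\bigl(H(q)+\omega(P-q)-\Sigma(P)\bigr)F(q).
\end{gather*}
By \eqref{eq:apriori} and Lemma~\ref{lem:I}, $(N+1)^{1/2}\Pi_{P-q}$ is uniformly bounded. Since $\int\|(N+1)^{-1/2}a_k\psi\|^2dk\leq\|\psi\|^2$, the operator $A$ is bounded. The pull-through formula \eqref{eq:pull} gives (H1).

The fiber of $M^d$ at $q$ lies between $\Delta_r(q)$ and $1$. Write $\|F\|_1=\int_{B_r}\|F(q)\|\,dq$. The Cauchy--Schwarz inequality with weight $\Delta_r$ yields
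\begin{equation}\label{eq:weighted}
 \|F\|_1^2\leq I_r\langle F,M^dF\rangle .
\end{equation}
In particular $M^d$ is injective. Since $\chi$ is bounded, we also have
\begin{equation}\label{eq:Y}
 \|YF\|\leq Cr^{-1/2}\|F\|_1 .
\end{equation}

\subsubsection*{The exchange terms}
Let $q,q'\in B_r$ and $k=P-q'$. Then $F(q)\in\ran\one(h(q)\leq1)$, while \eqref{eq:h} gives $h(q-k)\geq2(r-2r_0)\geq r$. Lemma~\ref{lem:virtual}, used in the fiber $q$ with $z=q_3+\kappa$ and $\varepsilon=1$, shows that
\[
 \|a_{P-q'}F(q)\|\leq Cr^{-3/2}\|F(q)\|
\]
for almost all $(q,q')$. By the canonical commutation relations and the definition of $Y$,
\begin{align*}
 \langle F,(AA^*-1)F'\rangle&=\iint\langle a_{P-q'}F(q),a_{P-q}F'(q')\rangle\,dq\,dq',\\
 \langle F,AYF\rangle&=\iint v(P-q')\langle F(q),a_{P-q}F(q')\rangle\,dq\,dq' .
\end{align*}
Hence
\begin{equation}\label{eq:exchange}
\begin{aligned}
 |\langle F,(AA^*-1)F'\rangle|&\leq Cr^{-3}\|F\|_1\|F'\|_1,\\
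 |\langle F,AYF\rangle|&\leq Cr^{-2}\|F\|_1^2 .
\end{aligned}
\end{equation}
As $B_r$ has bounded measure, $\|AA^*-1\|=o(1)$. This proves (H2), and also $\|A\|\leq1+o(1)$.

\subsubsection*{The gap on $\ker(A)$}
For $\psi\in\ran(Q)$, \eqref{eq:real} gives
\[
 (1-o(1))\|\psi\|\leq\|A\psi\|\leq(1+o(1))\|(1-\Theta)\psi\| .
\]
Therefore $\|Q\Theta\|=\|\Theta Q\|=o(1)$. Since $h(P)\geq\lambda\mu(r)(1-Q)$, it follows from \eqref{eq:Sigma} that, for $\eta\in\ker(A)$ in the form domain,
\[
 L[\eta]\geq(\lambda-1-o(1))\mu(r)\|\eta\|^2\geq\frac cr\|\eta\|^2 .
\]
Thus (H3) holds with $\gamma=c/r$.

\subsubsection*{The Birman--Schwinger bound}
The decay in \eqref{eq:Y} compensates for the small gap:
\[
 \langle F,Y^*GF\rangle\leq\gamma^{-1}\|YF\|^2\leq C\|F\|_1^2 .
\]
Combining this with \eqref{eq:exchange}, $\|M^dF\|_1\leq\|F\|_1$ and \eqref{eq:weighted}, we arrive at
\[
 |\langle F,M^{od}F\rangle|\leq C\|F\|_1^2\leq CI_r\langle F,M^dF\rangle .
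\]
By Lemma~\ref{lem:I}, $CI_r\leq\frac12$ for large $r$. Corollary~\ref{cor:BS} then gives $H(P)\geq\Sigma(P)$ and shows that $\Sigma(P)$ is not an eigenvalue. By Lemma~\ref{lem:basic}(i), $E(P)=\Sigma(P)$. The expansion of $E(P)$ is \eqref{eq:Sigma}. \qed

\section{Massless bosons}\label{s:massless}

Now $m=0$. Objects with an index $n$ in Subsection~\ref{ss:existence} refer to a positive mass $m_n$ and the same $\chi$.

\subsection{The group velocity}
The energy stored in the soft bosons is finite, and this limits the velocity.

\begin{theorem}\label{thm:velocity}
At every $P$ where $E$ is differentiable,
\begin{equation}\label{eq:sumrule}
 2\pi\int_0^1\frac{\chi(s)^2\,ds}{(1+s/2)^2-|\nabla E(P)|^2}\leq|P|+C,
\end{equation}
with $C$ depending only on $\chi$. Under \eqref{eq:IR}, the bound \eqref{eq:velocity} holds at all such points.
\end{theorem}

\begin{proof}
Put $u=\nabla E(P)$, and choose unit vectors
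\[
 \psi_j\in\ran\one\bigl(H(P)\leq E(P)+1/j\bigr).
\]
The sequence $u(\psi_j)$ is bounded. By \eqref{eq:quadratic}, each of its limit points $u'$ satisfies $E(P-k)\leq E(P)-k\cdot u'+|k|^2/2$ for all $k$. Hence $u(\psi_j)\to u$. The operators
\[
 L_k=H(P-k)+|k|-E(P)
\]
are nonnegative by Lemma~\ref{lem:basic}(iii), and $L_k[\psi_j]\to|k|-k\cdot u+|k|^2/2$.

Since $U$ commutes with $a_k$ for $|k|\leq1$, \eqref{eq:apriori} gives
\begin{equation}\label{eq:softenergy}
 \int_{|k|\leq1}|k|\,\|a_k\psi\|^2dk\leq2H(P)[\psi]+C\|\psi\|^2 .
\end{equation}
Let $\xi_j(k)=a_k(H(P)-E(P))\psi_j$. By \eqref{eq:softenergy} we may pass to a subsequence along which $\xi_j(k)\to0$ for almost every $|k|\leq1$. Formula \eqref{eq:pull} reads $L_ka_k\psi_j=v(k)\psi_j+\xi_j(k)$. The Cauchy--Schwarz inequality for the form of $L_k$, applied to $\psi_j$ and $a_k\psi_j$, therefore yields
\[
 |v(k)+\langle\psi_j,\xi_j(k)\rangle|^2\leq L_k[\psi_j]\,\|a_k\psi_j\|\bigl(|v(k)|+\|\xi_j(k)\|\bigr).
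\]
Consequently, for almost every $|k|\leq1$,
\[
 \liminf_{j\to\infty}\|a_k\psi_j\|\geq\frac{|v(k)|}{|k|-k\cdot u+|k|^2/2}.
\]
Fatou's lemma, \eqref{eq:softenergy} and $E(P)\leq E(0)+|P|$ give
\[
 \int_{|k|\leq1}\frac{\chi(k)^2\,dk}{(|k|-k\cdot u+|k|^2/2)^2}\leq2|P|+C .
\]
This is \eqref{eq:sumrule}, because $\int_{\mathbb S^2}(t-\vartheta\cdot u)^{-2}d\vartheta=4\pi/(t^2-|u|^2)$ for $t>|u|$.

For $s\leq1$ one has $(1+s/2)^2-|u|^2\leq2(1-|u|+s)$. Under \eqref{eq:IR}, it follows that $|u|<1$ and
\[
 \pi g^2\log\Bigl(1+\frac{k_0}{1-|u|}\Bigr)\leq|P|+C,
\]
which implies \eqref{eq:velocity}.
\end{proof}

A weaker conclusion holds without any infrared assumption.

\begin{proposition}\label{prop:unbounded}
For every $R>0$, the set $\{r>R:|E'(r)|<1\}$ has positive measure.
\end{proposition}

\begin{proof}
Suppose that $|E'(r)|=1$ for almost every $r>R$. The function $E'(r)-r$ is nonincreasing. So if $E'(r)=-1$ for some $r>R$, then $E'=-1$ almost everywhere on $(r,r+2)$, and by iteration on $(r,+\infty)$. This is impossible, since $E$ is bounded from below. Hence $E(P)\geq|P|-C$, and
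\begin{equation}\label{eq:boost}
 \tH(P)-tP_3\geq-C\qquad\text{for all }P\in\RE^3,\ 0<t<1 .
\end{equation}

Enlarging $K$ if necessary, choose a shell $S=\{1/K<|k|<K\}$ on which $\chi$ is not almost everywhere zero. On vectors without bosons of momentum $|k|>K$, the forms $\tH(P)$ and $H_K(P)$ coincide. The usual fiber decomposition preserves this class of vectors. Up to a constant, it identifies $\int^\oplus(H_K(P)-tP_3)\,dP$ with
\[
 -\tfrac12\Delta_x+it\partial_{x_3}+\dG(|k|-tk_3)-\int v_K(k)\bigl(e^{ik\cdot x}a_k+e^{-ik\cdot x}a_k^*\bigr)dk
\]
on $L^2(\RE^3)\otimes\F$. Let $\varphi$ be a real, radial, normalized Gaussian, and put $\beta(k)=\int\varphi(x)^2e^{ik\cdot x}dx>0$. Take the product of $\varphi$ with the coherent state of amplitude $\one_Sv\beta/(|k|-tk_3)$. Its expectation is
\[
 \tfrac12\|\nabla\varphi\|^2-\int_S\frac{v^2\beta^2\,dk}{|k|-tk_3}
 =\tfrac12\|\nabla\varphi\|^2-\frac ct\log\frac{1+t}{1-t},\qquad c>0 .
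\]
This tends to $-\infty$ as $t\nearrow1$, in contradiction with \eqref{eq:boost}.
\end{proof}

\subsection{Dressed ground states}\label{ss:existence}
Let $\tau$ be the second derivative of the convex function $r\mapsto r^2/2-E(re_3)$ on $\RE$. It is a locally finite measure. Define $\mathcal N$ as the set of those $r\geq0$ for which
\[
 \limsup_{t\searrow0}t^{-\alpha}\tau([r-t,r+t])=+\infty\qquad\text{for every }\alpha\in(0,1].
\]
The points where a locally finite measure has infinite upper $\alpha$-density form a set of zero $\alpha$-dimensional Hausdorff measure \cite[Theorem 6.9]{Mattila}. So $\mathcal N$ has Hausdorff dimension zero. If $|P|\notin\mathcal N$, integrating $\tau$ twice shows that $u=\nabla E(P)$ exists and that, for some $\alpha\in(0,1]$ and $M>0$,
\begin{equation}\label{eq:holder}
 |E(P+q)-E(P)-u\cdot q|\leq M|q|^{1+\alpha}.
\end{equation}
This holds first for small $q$, and then for all $q$ because $E$ is Lipschitz.

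\begin{theorem}\label{thm:existence}
Let $|P|\notin\mathcal N$ and $|\nabla E(P)|<1$. Then $\widehat H(P)$ has a ground state of energy $E(P)$. Moreover, for any $m_n\searrow0$ there are $P_n\to P$ such that $H_n(P_n)$ has a ground state for all large $n$.
\end{theorem}

\begin{proof}
Constants may depend on $P$, but not on $n$.

\emph{Choice of the momenta.} We transfer \eqref{eq:holder} to the massive models by touching their graphs from below. Put $\Phi(q)=(M+1)|q|^{1+\alpha}$. The function $E(P+q)-u\cdot q+\Phi(q)$ has a strict global minimum at $q=0$. The functions $E_n$ are uniformly bounded from below and converge locally uniformly to $E$. Hence $E_n(P+q)-u\cdot q+\Phi(q)$ has global minimizers $q_n\to0$. Set
\[
 P_n=P+q_n,\qquad u_n=u-\nabla\Phi(q_n),\qquad \Omega_n(k)=\omega_n(k)-k\cdot u_n,
\]
\[
 L_{n,k}=H_n(P_n-k)+\omega_n(k)-E_n(P_n).
\]
Then $u_n\to u$, so $\Omega_n\geq c\,\omega_n$ for large $n$. Since $\nabla\Phi$ is $\alpha$-H\"older continuous, the minimizing property gives
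\begin{equation}\label{eq:support}
 L_{n,k}\geq\Omega_n(k)-C|k|^{1+\alpha},\qquad k\in\RE^3 .
\end{equation}

\emph{A uniform gap.} Let $\ell_n(k)=\inf\sigma(L_{n,k})$. By \eqref{eq:support}, $\ell_n\geq c\,\omega_n$ on a ball $|k|\leq k_1$. The locally uniform limit of $\ell_n$ is $E(P-k)+|k|-E(P)$. This limit is nondecreasing along rays from the origin, because $E$ is $1$-Lipschitz, and so it is at least $ck_1$ for $|k|\geq k_1$. In addition, $\ell_n\geq\omega_n-C$. Altogether, for large $n$,
\begin{equation}\label{eq:gap}
 L_{n,k}\geq c\,\omega_n(k),\qquad k\in\RE^3 .
\end{equation}
By Lemma~\ref{lem:basic}(i), $H_n(P_n)$ has a normalized ground state $\psi_n$. This proves the last assertion. By \eqref{eq:pull}, $a_k\psi_n=v_n(k)L_{n,k}^{-1}\psi_n$.

\emph{Soft bosons.} Let $f_n$ be given by \eqref{eq:f} with $m_n$, $u_n$ and the parameters $K$, $\delta$ of Definition~\ref{def:dressed}. By \eqref{eq:H}, $\phi_n=W(f_n)^*\psi_n$ is a ground state of $\tH_n(P_n)$, and
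\begin{equation}\label{eq:aphi}
 a_k\phi_n=W(f_n)^*\bigl(v_n(k)L_{n,k}^{-1}-f_n(k)\bigr)\psi_n .
\end{equation}
Comparing \eqref{eq:quadratic} with \eqref{eq:support} for small $k$ shows that $u(\psi_n)=u_n$. Thus $L_{n,k}[\psi_n]=\Omega_n(k)+|k|^2/2$. Using \eqref{eq:support} once more,
\[
 |L_{n,k}-\Omega_n(k)|[\psi_n]\leq\tfrac12|k|^2+2C|k|^{1+\alpha}.
\]
If $x,y\geq c|k|$, then $(x^{-1}-y^{-1})^2\leq(c|k|)^{-3}|x-y|$. For $|k|<\delta$ one has $f_n=v_n/\Omega_n$, and the spectral theorem gives
\begin{equation}\label{eq:soft}
 \|a_k\phi_n\|^2\leq Cv_n(k)^2|k|^{\alpha-2}\leq C|k|^{\alpha-3}.
\end{equation}
The right-hand side is integrable at the origin. By Lemma~\ref{lem:form}(a) we also have $\int|k|\|a_k\phi_n\|^2dk\leq C$. Hence $N[\phi_n]\leq C$, and for each $\varepsilon>0$ there is a compact shell $S\subset\RE^3\setminus\{0\}$ with
\[
 \int_{\RE^3\setminus S}\|a_k\phi_n\|^2dk\leq\varepsilon\qquad\text{for all large }n .
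\]

\emph{Compactness.} For $k,k'\in S$, \eqref{eq:apriori}, \eqref{eq:quadratic} and \eqref{eq:gap} give
\[
 |L_{n,k}[\psi]-L_{n,k'}[\psi]|\leq C_S|k-k'|\,L_{n,k}[\psi].
\]
So $k\mapsto L_{n,k}^{-1}$ is bounded and Lipschitz on $S$, uniformly in $n$. By \eqref{eq:aphi}, $a_k\phi_n=\chi(k)y_n(k)$, where the functions $y_n$ are equicontinuous on each of the pieces into which the spheres $|k|=\delta$ and $|k|=K$ cut $S$. Divide these pieces into finitely many small cells, and let $J$ be the orthogonal projection in $L^2(\RE^3)$ onto the span of the restrictions of $\chi$ to the cells. Approximating $y_n$ by a constant on each cell, we obtain, for a fine enough division,
\[
 \|(1-\Gamma(J))\phi_n\|^2\leq\dG(1-J)[\phi_n]\leq2\varepsilon .
\]
The projection $\Gamma(J)\one(N\leq j)$ has finite rank, and $\|\one(N>j)\phi_n\|^2\leq C/j$. Hence $\{\phi_n\}$ is relatively compact. By Lemma~\ref{lem:basic}(ii), any limit point is a ground state of $\widehat H(P)$ with energy $E(P)$.
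\end{proof}

\appendix
\section{Removal of the regularizations}\label{app}

\subsection{Proof of Lemma~\ref{lem:form}}
The argument is a variant of Nelson's estimates \cite{Nelson} that avoids the number operator. In both cases, uniformly in the parameters,
\[
 |b|\leq\bar b:=C_{u_0}|k|^{-1/2}\one_{|k|<\delta}+2\|\chi\|_\infty|k|^{-3/2}\one_{|k|>K},
\]
and $|w|\leq\bar w:=C_{u_0}|k|^{-1/2}\one_{|k|\leq K}$. One has $\bar w/\sqrt\nu\in L^2$. Set
\[
 \theta^2=\int\bigl(1+\|\bar b_{<|k|}\|^2\bigr)\frac{\bar b(k)^2}{\nu(k)}\,dk .
\]
For small $\delta$ and $s\geq2$, one has $\|\bar b_{<s}\|^2\leq C\log s$. The integral of $1/\nu(s\vartheta)$ over $\mathbb S^2$ equals $4\pi/s$ in case (a) and $(4\pi/s)\log((\omega(s)+s)/m)$ in case (b). Thus
\[
 \theta^2\leq C_{u_0}\delta+C\int_K^\infty\frac{(\log s)^2}{s^2}\,ds,
\]
and we may arrange that $\theta\leq1/32$.

With $\|\psi\|_T=T[\psi]^{1/2}$, we have $\|p\psi\|\leq\sqrt2\,\|\psi\|_T$ and
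\[
 \|a(b)\psi\|\leq\theta\|\psi\|_T,\qquad
 \|a^*(b_{<s})\psi\|\leq\bigl(\|b_{<s}\|+\|b/\sqrt\nu\|\bigr)\|\psi\|_T .
\]
By the Cauchy--Schwarz inequality in $k$, the first two lines of \eqref{eq:V} are bounded by $(5\theta+3\theta^2)T[\psi]\leq\frac14T[\psi]$. Since $\nu\leq2\omega$, the last line is bounded by $\frac14T[\psi]+6\|\bar w/\sqrt\nu\|^2\|\psi\|^2$. This is the first inequality in \eqref{eq:form}.

Each term of \eqref{eq:V} is linear or bilinear in $(b,w)$. Apply the same bounds to differences, and use dominated convergence with the majorants $\bar b$ and $\bar w$. It follows that pointwise convergence of $b$, $w$ and $\omega$ implies norm convergence of $T^{-1/2}VT^{-1/2}$, uniformly in $P$. This gives the second inequality in \eqref{eq:form}, as $p$ does not depend on $\Lambda$. It also gives \eqref{eq:mlimit}, because $\int kf_n^2dk\to\int kf^2dk$ and so $p_n-p$ is a constant vector tending to zero. \qed

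\subsection{Proof of Lemma~\ref{lem:basic}}
(i) For $m>0$ and $\Lambda<\infty$, the HVZ theorem \cite{Fr74,Moller} states that $\sigma_\ess(H_\Lambda(P))=[\Sigma_\Lambda(P),+\infty)$; thresholds with several bosons are not lower, because $\omega$ is subadditive. The unitarily equivalent operators $\tH_\Lambda(P)$ converge in the norm resolvent sense, so their spectra and essential spectra converge. The functions $E_\Lambda$ converge locally uniformly and are uniformly bounded from below. Hence $\Sigma_\Lambda(P)\to\Sigma(P)$.

(ii) One has $0\leq\dG(\omega_n-|k|)\leq m_nN$, and $\QQ\cap\dom(N^{1/2})$ is a form core for $\tH(P)$. By \eqref{eq:form}, \eqref{eq:mlimit} and \eqref{eq:H},
\[
 E_n(P_n)=\inf\sigma(\tH_n(P_n))\longrightarrow\inf\sigma(\tH(P)).
\]
The left-hand side does not depend on $\delta$, and the choice $\delta=0$ identifies the limit as $E(P)$. By \eqref{eq:mlimit}, normalized ground states of $\tH_n(P_n)$ form a minimizing sequence for $\tH(P)$. The last claim follows from the lower semicontinuity of closed forms.

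(iii) By (i), $E_n(P)\leq E_n(P-k)+\omega_n(k)$. Let $m_n\searrow0$ and use (ii).

(iv) Let $z$ be large and $\xi=(H(P)+z)\psi$. By \eqref{eq:apriori}, $\xi\in\dom(\dG(\omega)^{1/2})$. Put $\psi_\Lambda=(H_\Lambda(P)+z)^{-1}\xi$. The pull-through formula with a cutoff (see \cite{Fr73,DH}) says that, for almost every $k$,
\[
 a_k\psi_\Lambda=(H_\Lambda(P-k)+\omega(k)+z)^{-1}\bigl(a_k\xi+v_\Lambda(k)\psi_\Lambda\bigr).
\]
As $\Lambda\to\infty$, $\psi_\Lambda\to\psi$ and the right-hand side converges for almost every $k$. Each Fock component of the left-hand side converges in $L^2(dk)$ to the corresponding component of $a_k\psi$. The limiting identity is \eqref{eq:pull}. \qed

\end{document}
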